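\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\title[The Abreu equation with degenerate boundary conditions]
{A short existence proof for the Abreu equation with degenerate
boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract. We give a short proof of the theorem of Chen, Li and
Sheng on the degenerate Dirichlet problem for the Abreu equation. One
maximum principle computation controls the solution, its Hessian
determinant and its boundary values.}

\vskip 0.1in

The scalar curvature of a torus-invariant K\"ahler metric is a fourth
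order expression in a convex function of real variables. Prescribing
it leads to the equation of Abreu (\cite{Ab}). For polytopes,
Donaldson proved interior estimates in dimension two (\cite{D1}) and
then settled the constant scalar curvature problem on toric surfaces
(\cite{D2}). Interior estimates in all dimensions are due to Chen,
Han, Li and Sheng (\cite{CHLS}).

On a smooth convex domain one may prescribe the boundary values of the
function and of the reciprocal $w$ of its Hessian determinant. When
the boundary values of $w$ are positive, this problem is well
understood through the work of Trudinger and Wang (\cite{TW2},
\cite{TW3}), Le (\cite{L1}, \cite{L2}) and Chau and Weinkove
(\cite{CW}). The degenerate case $w=0$ lies outside that theory. It was
solved by Chen, Li and Sheng (\cite{CLS}), who obtained in this way
K\"ahler metrics of constant scalar curvature on $(\mathbb C^*)^n$.

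Theirs is the only earlier proof known to us. It starts from the
boundary regularity theory of \cite{TW3} and passes to two successive
limits. Along the way it needs a boundary integral estimate, two upper
bounds for the determinant, a continuation argument for strict
convexity, and a separate argument for the boundary values. The proof
below consists of one determinant estimate, explicit barriers,
Schauder's fixed point theorem and one limit. From the regularity
theory of the Monge--Amp\`ere equation and its linearization it takes
only the interior estimates of Caffarelli and of
Caffarelli--Guti\'errez, which \cite{CLS} also uses.

Section \ref{sect1} states the theorem and describes the method.
Section \ref{sect2} contains the main estimate, Lemma \ref{core}.
Section \ref{sect3} deduces the theorem in three steps.

\section{Introduction}\label{sect1}

We call a function, or the boundary of a domain, \emph{strictly
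convex} if its Hessian, or its second fundamental form, is positive
definite. This is the sense in which \cite{CLS} uses the term; see the
enclosing tangent balls in \S3.1 there.

For a smooth strictly convex function $u(\xi)$ let $(u^{ij})$ be the
inverse and $(U^{ij})$ the cofactor matrix of $D^2u=(u_{ij})$, and put
$w=(\det D^2u)^{-1}$. We sum over repeated indices $i,j$. Since
$u^{ij}=wU^{ij}$ and $\partial_iU^{ij}=0$, the Abreu operator is
\begin{equation}\label{abreu}
\s(u):=-\partial_i\partial_ju^{ij}=-U^{ij}w_{ij}.
\end{equation}

\begin{theorem}[Chen--Li--Sheng]\label{main}
Suppose that $\Omega\subset\R^n$ is a bounded domain whose boundary is
smooth and strictly convex. Let $K$ and $\varphi$ be smooth in a
neighborhood of $\Ob$, with $K\ge k_o>0$ and $\varphi$ strictly convex.
Then the equation $\s(u)=K$ has a strictly convex solution
$u\in C^\infty(\Omega)\cap C(\Ob)$ such that $u=\varphi$ on
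$\partial\Omega$ and
$$|\nabla u(\xi)|\to\infty,\qquad w(\xi)\to0\qquad
\text{as }\xi\to\partial\Omega .$$
\end{theorem}

\begin{corollary}
The Legendre transform of $u$ is the potential of a $T^n$-invariant
K\"ahler metric on $(\mathbb C^*)^n$ whose scalar curvature, as a
function of the moment coordinates $\xi$, is $K$.
\end{corollary}
{\bf Proof.} The map $\nabla u:\Omega\to\R^n$ is an injective and
proper local diffeomorphism, hence a diffeomorphism. So the Legendre
transform is smooth and strictly convex on all of $\R^n$, and Abreu's
formula (\cite{Ab}), normalized as in \eqref{abreu}, gives the
curvature. $\Box$

\vskip 0.1in
The main estimate comes from maximizing
$$\frac{(-u)^n\det D^2u}{f_0f_1\cdots f_n},$$
where, up to an additive constant, $f_0,\dots,f_n$ are the Legendre
transforms of $u$ based at the vertices of a simplex. Bounding the
determinant by such a maximum principle is a technique of Trudinger and
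Wang (\cite{TW1}), brought to the Abreu equation by Donaldson
(\cite{D1}). The idea of dividing by a power of the Legendre transform
belongs to Chen, Li and Sheng (\cite[Lemma 2.4]{CLS}; see also
\cite{CHLS}), who use the $2n$-th power of a single transform together
with an exponential gradient factor.

The new point is to use $n+1$ base points. This makes the exponential
factor unnecessary, and it bounds $u$ in the same computation. It also
lowers the exponent from $2n$ to $n+1$, which is the gradient growth
allowed by the classical boundary barriers for Monge--Amp\`ere
equations (cf.\ \cite{TU}). Among the other ingredients, the fixed
point scheme and the barrier for $w$ are modeled on \cite[\S5]{TW2},
and Lemma \ref{slope} is a variant of the logarithmic barrier of
\cite[\S3.2]{CLS}.

Throughout the paper we fix a defining function
$\rho\in C^\infty(\Ob)$ with
$$0<\rho\le1\ \text{ in }\Omega,\qquad \rho=0\ \text{ on }
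\partial\Omega,\qquad D^2\rho\le-c_oI,\quad c_o>0 .$$
By concavity $\nabla\rho\neq0$ on $\partial\Omega$, so $\rho$ is
comparable to the distance to $\partial\Omega$. The letters $c$ and $C$
denote positive constants that may change from line to line.

\section{Estimates for the determinant}\label{sect2}

\begin{lemma}\label{core}
Let $u\in C^\infty(\Omega)\cap C(\Ob)$ be strictly convex, with
$\s(u)\ge k_o$ in $\Omega$ and $0<u\le A$ on $\partial\Omega$. Then
$u\ge-C$ in $\Omega$ and
\begin{equation}\label{det}
(-u)^n\det D^2u\le C(1+|\nabla u|)^{n+1}\qquad\text{in }\{u<0\},
\end{equation}
where $C$ depends only on $k_o$, $A$ and $\Omega$.
\end{lemma}
{\bf Proof.} We may assume that $\{u<0\}$ is not empty and that
$B_{2r}(0)\subset\Omega$. Put $v=-u$, $y_0=0$ and $y_k=re_k$ for
$1\le k\le n$. Let $\ell_\xi$ be the affine function tangent to $u$ at
$\xi$, so that $\ell_\xi\le u\le A$ in $\Omega$. For $0\le k\le n$
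define
$$f_k(\xi)=1+A-\ell_\xi(y_k)=1+A+v+(\xi-y_k)\cdot\nabla u\ \ge 1 .$$
Write $\langle g,h\rangle=u^{ij}\partial_ig\,\partial_jh$ and
$$Pg=\partial_i(u^{ij}\partial_jg)
=u^{ij}\partial_i\partial_jg+\langle\log w,g\rangle .$$
Then
$$P\log w=-\s(u),\qquad Pv=-n+\langle\log w,v\rangle .$$
Moreover $\nabla f_k=D^2u\,(\xi-y_k)$, and therefore
$$Pf_k=n,\qquad \langle f_k,v\rangle=1+A+v-f_k,$$
$$Q_k:=\langle f_k,f_k\rangle=(\xi-y_k)^TD^2u\,(\xi-y_k).$$

The set $\{u\le0\}$ is compact in $\Omega$, so on it the function
$$F=\frac{v^n}{w\,f_0f_1\cdots f_n}$$
attains its maximum at a point $p$ with $v(p)>0$. We compute at $p$,
and set $\sigma=\sum_k1/f_k$. From $\nabla\log F=0$ we get
$$\langle\log w,v\rangle
=n\frac{\langle v,v\rangle}{v}-\sum_k\frac{\langle f_k,v\rangle}{f_k}
=n\frac{\langle v,v\rangle}{v}+(n+1)-(1+A+v)\sigma ,$$
and hence
$$P\log v=\frac{Pv}{v}-\frac{\langle v,v\rangle}{v^2}
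\ge\frac{1-(1+A)\sigma}{v}-\sigma .$$
Inserting this in
$0\ge P\log F=nP\log v+\s(u)-n\sigma+\sum_kQ_k/f_k^2$ gives
\begin{equation}\label{key}
(k_o-2n\sigma)+\frac nv\bigl(1-(1+A)\sigma\bigr)
+\sum_k\frac{Q_k}{f_k^2}\le0 .
\end{equation}

Both assertions follow from \eqref{key}. Its first two terms cannot
both be positive, so $\sigma\ge\min\{k_o/(2n),\,1/(1+A)\}$. Thus
$f_k(p)\le C$ for some $k$. The affine function $1+A-\ell_p$ is
positive on $B_r(y_k)$ and at most $C$ at the center, so its slope is
at most $C/r$. It is therefore bounded on $\Omega$. This shows that
$$u\ge\ell_p\ge-C\ \text{ in }\Omega,\qquad
f_k(p)\le C\ \text{ for every }k .$$

Since $v\le C$ and $\sigma\le n+1$, \eqref{key} now gives
$\sum_kQ_k\le C/v$ at $p$. As $re_k=(p-y_0)-(p-y_k)$, we have
$r^2u_{kk}\le2Q_0+2Q_k$ for $1\le k\le n$. Hence $v^n\det D^2u\le C$ at
$p$, and $F\le F(p)\le C$. This implies \eqref{det}, because
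$f_k\le C(1+|\nabla u|)$. $\Box$

\vskip 0.1in
To use \eqref{det} near the boundary we need a barrier. For
$0<\delta\le\frac12$ put $b=-\rho^\delta/\delta$ and
$a=\rho^{\delta-1}\ge1$. Then $\nabla b=-a\nabla\rho$ and
$$D^2b=a\Bigl(-D^2\rho+\frac{1-\delta}{\rho}\,
\nabla\rho\otimes\nabla\rho\Bigr)
\ge a\Bigl(c_oI+\frac{\nabla\rho\otimes\nabla\rho}{2\rho}\Bigr).$$
Since $\rho+|\nabla\rho|^2\ge c$ on $\Ob$, it follows that
\begin{equation}\label{barrier}
|\nabla b|\le Ca,\qquad \det D^2b\ge c\,a^n/\rho ,
\end{equation}
with $c$ and $C$ independent of $\delta$. By a \emph{modulus} we mean a
bounded function $\omega:[0,1]\to[0,\infty)$ with $\omega(\tau)\to0$ as
$\tau\to0$.

\begin{lemma}\label{modulus}
There is a modulus $\omega$, depending only on $k_o$, $\varphi$ and
$\Omega$, with the following property. If
$u\in C^\infty(\Omega)\cap C(\Ob)$ is strictly convex, $\s(u)\ge k_o$,
and $u=\varphi$ on $\partial\Omega$, then $u\ge\varphi-\omega(\rho)$.
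\end{lemma}
{\bf Proof.} Lemma \ref{core}, applied to $u-\min\varphi+1$, gives
$\varphi-u\le C_0$. Let $0<\epsilon\le1$, and suppose that the minimum
of $u-\varphi-b$ is less than $-2\epsilon$. It is attained at an
interior point $p$. Let $\ell$ be the affine function tangent to
$\varphi$ at $p$, and put $\tilde u=u-\ell+\epsilon$. On
$\partial\Omega$ we have $0<\tilde u\le A$, with $A$ depending only on
$\varphi$ and $\Omega$. At $p$,
$$\tilde u<-\epsilon,\qquad\nabla\tilde u=\nabla b,\qquad
D^2\tilde u\ge D^2b .$$
So \eqref{det} for $\tilde u$ and \eqref{barrier} give
$\epsilon^na^n/\rho\le Ca^{n+1}$ at $p$, that is,
$\epsilon^n\le C\rho(p)^\delta$. On the other hand
$\rho(p)^\delta/\delta<(\varphi-u)(p)\le C_0$. Hence
$\epsilon^n\le CC_0\delta$, which is false if
$\delta=\delta(\epsilon)$ is small enough. With this choice
$u\ge\varphi+b-2\epsilon$, and we may take
$$\omega(\tau)=\inf_{0<\epsilon\le1}
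\Bigl(2\epsilon+\frac{\tau^{\delta(\epsilon)}}{\delta(\epsilon)}\Bigr).
\qquad\Box$$

\section{Proof of Theorem \ref{main}}\label{sect3}

Besides Schauder's linear theory and his fixed point theorem
(\cite{GT}), we quote three standard results.

\vskip 0.05in
(I) \emph{Generalized solutions} (\cite[Chapter 1]{G}). For bounded
continuous $g\ge0$ the problem $\det D^2u=g$ in $\Omega$, $u=\varphi$ on
$\partial\Omega$, has a convex solution $u\in C(\Ob)$ in the sense of
Alexandrov. Convex functions in $C(\Ob)$ obey the comparison principle,
and Monge--Amp\`ere measures converge weakly under locally uniform
convergence. If $\det D^2u=g$ with $g$ continuous, $\psi\in C^2$, and
$u-\psi$ has an interior local maximum at $p$, then $D^2\psi(p)\ge0$
and $\det D^2\psi(p)\ge g(p)$.

\vskip 0.05in
In (II) and (III), $S$ is a convex domain with
$B_{2r}(p)\subset S\subset\Omega$. The convex function
$u\in C(\overline S)$ agrees with an affine function on $\partial S$,
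and $\det D^2u=g$ with $0<\lambda\le g\le\Lambda$. The constants depend
only on $\lambda,\Lambda,r,\Omega$ and the quantities indicated.

\vskip 0.05in
(II) \emph{Caffarelli's estimate} (\cite{C1}, \cite{C2}; see
\cite[Chapter 4]{F}). If $g\in C^\alpha(\overline S)$ with
$0<\alpha<1$, then $u\in C^2(S)$ and
$\|D^2u\|_{C^\alpha(B_r(p))}\le C(\alpha,\|g\|_{C^\alpha(\overline S)})$.

\vskip 0.05in
(III) \emph{The Caffarelli--Guti\'errez estimate} (\cite{CG}; for the
inhomogeneous form see \cite[\S2]{LN}). There are $\gamma\in(0,1)$ and
$C$ such that, if $u,h\in C^2(S)$, then
$$\|h\|_{C^\gamma(B_r(p))}\le
C\bigl(\sup\nolimits_S|h|+\sup\nolimits_S|U^{ij}h_{ij}|\bigr).$$

\vskip 0.05in
Fix $M\ge2$ so large that $nc_o(M-1)M^{-(n-1)/n}\ge\max_{\Ob}K$. For a
strictly convex $u\in C^2(\Omega)$ the arithmetic-geometric mean
inequality gives
$-U^{ij}\rho_{ij}\ge c_o\operatorname{tr}U\ge nc_ow^{-(n-1)/n}$.
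Therefore
\begin{equation}\label{super}
(M-1)\,U^{ij}\rho_{ij}\le-K\qquad\text{whenever } w\le M .
\end{equation}
We shall solve, for $0<t\le1$, the perturbed problem
\begin{equation}\label{Pt}
\left\{
\begin{array}{ll}
U^{ij}(w-t\rho)_{ij}=-K,\quad\det D^2u=1/w,\quad t\rho\le w\le M\rho
&\text{in }\Omega,\\[2pt]
u=\varphi&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
and then let $t\to0$. Here $w$ already vanishes on $\partial\Omega$.
Step One shows that this alone keeps the sections of $u$ away from the
boundary, Step Two solves \eqref{Pt}, and Step Three takes the limit.

\subsection{Step One}
For a modulus $\omega$, let $\F(\omega)$ be the class of convex
$u\in C(\Ob)$ such that $u=\varphi$ on $\partial\Omega$,
$u\ge\varphi-\omega(\rho)$, and $\det D^2u=1/w$ in the sense of
Alexandrov for some continuous $w$ with $0<w\le M\rho$ in $\Omega$.

\begin{lemma}\label{slope}
$(\varphi-u)/\rho\to+\infty$ as $\rho\to0$, uniformly for
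$u\in\F(\omega)$.
\end{lemma}
{\bf Proof.} For $0\le\tau\le e^{-e}$ let
$\Psi(\tau)=\int_0^\tau\log\log(1/x)\,dx$. Then $\Psi'\ge1$,
$\Psi''=-1/(\tau\log(1/\tau))$, and $\Psi(\tau)/\tau\to\infty$ as
$\tau\to0$. For $N\ge0$ the function $\psi=\varphi+N\rho-\Psi(\rho)$
satisfies
$$D^2\psi\le C\Psi'(\rho)I+|\Psi''(\rho)|\,\nabla\rho\otimes\nabla\rho,$$
with $C$ independent of $N$ because $\rho$ is concave. The determinant
of the right side is at most
$C(\Psi')^{n-1}(\Psi'+|\Psi''|)=o(1/\rho)$. Choose $\delta$ so that it
is less than $1/(M\rho)$ where $0<\rho\le\delta$. Then choose $N$ so
that $\psi\ge\max\varphi$ where $\rho=\delta$.

Now $u\le\psi$ on the boundary of $\{0<\rho<\delta\}$, and by (I) the
function $u-\psi$ has no local maximum inside. Hence $u\le\psi$ there,
that is, $(\varphi-u)/\rho\ge\Psi(\rho)/\rho-N$. $\Box$

\begin{lemma}\label{planes}
The class $\F(\omega)$ is precompact in $C(\Ob)$. For each $R>0$ there
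is $s>0$ such that, for all $u\in\F(\omega)$ and all affine $\ell\le u$
with $|\nabla\ell|\le R$,
\begin{equation}\label{sep}
u>\ell+s\qquad\text{on }\{\rho\le s\}.
\end{equation}
\end{lemma}
{\bf Proof.} The members of $\F(\omega)$ are convex and uniformly
bounded, hence uniformly Lipschitz on compact subsets of $\Omega$. By
Lemma \ref{slope} they satisfy $\varphi-\omega(\rho)\le u\le\varphi$ in
a fixed neighborhood of $\partial\Omega$. So they are equicontinuous on
$\Ob$.

Let $\nu$ be the inner unit normal at $z\in\partial\Omega$. By Lemma
\ref{slope} there is a small $\tau>0$, independent of $z$, $u$ and
$\ell$, such that
$$\ell(z)\le u(z+\tau\nu)+R\tau\le\varphi(z)-\tau .$$
Thus $u-\ell\ge\tau$ on $\partial\Omega$, and equicontinuity gives
\eqref{sep}. $\Box$

\vskip 0.1in
Fix $p\in\Omega$, and let $R$ be a common Lipschitz constant for
$\F(\omega)$ near $p$. Given $u\in\F(\omega)$, take a supporting affine
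function $\ell$ of $u$ at $p$ and put $S_p=\{u<\ell+s\}$, with $s$ as in
Lemma \ref{planes}. Then for small $r$,
\begin{equation}\label{sections}
\begin{gathered}
B_{2r}(p)\subset S_p\subset\{\rho>s\},\qquad
u=\ell+s\ \text{ on }\partial S_p,\\
u\le\ell+s/2\ \text{ and }\ |\nabla u|\le R\ \text{ in }B_{2r}(p).
\end{gathered}
\end{equation}
The numbers $R,r,s$ depend on $p$ and $\omega$ but not on $u$. We always
apply (II) and (III) with $S=S_p$.

\subsection{Step Two}
\begin{prop}\label{approx}
For each $t\in(0,1]$ the problem \eqref{Pt} has a strictly convex
solution $u^{(t)}\in C^\infty(\Omega)\cap C(\Ob)$.
\end{prop}
{\bf Proof.} In this proof constants may depend on $t$. Let $Y$ be the
set of $w\in C(\Ob)$ with $t\rho\le w\le M\rho$ that are H\"older
continuous, with some exponent, on each compact subset of $\Omega$. We
define a map $T:Y\to Y$ by solving the two equations of \eqref{Pt} in
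turn.

Let $w\in Y$. By \eqref{barrier} with $\delta=\frac12$, there is
$N=N(t)$ with $\det D^2(\varphi-N\sqrt\rho)\ge1/(t\rho)$. The solutions
of $\det D^2u=\min\{m,1/w\}$ with boundary values $\varphi$ therefore
stay above $\varphi-N\sqrt\rho$, and they decrease as $m\to\infty$. By
(I) their limit $u\in C(\Ob)$ is the unique convex solution of
\begin{equation}\label{MA}
\det D^2u=1/w\ \text{ in }\Omega,\qquad
u=\varphi\ \text{ on }\partial\Omega .
\end{equation}
It belongs to $\F(\omega_t)$, where $\omega_t(\tau)=N\sqrt\tau$. On
$S_p$ we have $ts\le w\le M$ by \eqref{sections}. So by (II) the Hessian
$D^2u$ is locally H\"older continuous and positive definite in
$\Omega$.

Next, for large $m$, solve $U^{ij}h_{ij}=-K$ in $\{\rho>1/m\}$ with
zero boundary values. By \eqref{super} and the maximum principle these
solutions lie between $0$ and $(M-1)\rho$. By the interior Schauder
estimates a subsequence converges to a solution
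$h\in C^2(\Omega)\cap C(\Ob)$ of
\begin{equation}\label{LMA}
U^{ij}h_{ij}=-K,\qquad 0\le h\le(M-1)\rho\qquad\text{in }\Omega,
\end{equation}
which is unique by the maximum principle. Set $Tw=t\rho+h\in Y$.

By (III), for each $p\in\Omega$ there are $r_p,\gamma_p,C_p$,
independent of $w$, such that $Tw$ lies in
$$X=\bigl\{g\in Y:\ \|g\|_{C^{\gamma_p}(B_{r_p}(p))}\le C_p
\text{ for all }p\in\Omega\bigr\}.$$
This set is convex and contains $T(t\rho)$. It is compact in $C(\Ob)$ by
the Arzel\`a--Ascoli theorem, since $0\le g\le M\rho$ gives
equicontinuity at the boundary.

To see that $T:X\to X$ is continuous, let $w_m\to w$ in $X$, and let
$u_m$ and $u$ be the corresponding solutions of \eqref{MA}. By Lemma
\ref{planes}, (I) and uniqueness, $u_m\to u$ uniformly. By (II) the
Hessians $D^2u_m$ are bounded in local H\"older norms, so they converge
locally uniformly to $D^2u$. The interior Schauder estimates then show
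that every limit point of $Tw_m-t\rho$ solves \eqref{LMA}. By uniqueness
and the compactness of $X$, $Tw_m\to Tw$.

Schauder's theorem now gives $w\in X$ with $Tw=w$, and this is
\eqref{Pt}. Locally $u$ and $w$ are of class $C^{2,\alpha}$.
Differentiating the two equations alternately and applying Schauder
theory shows that both are smooth in $\Omega$. $\Box$

\subsection{Step Three}
From now on constants are independent of $t$. Since $\rho$ is concave,
\begin{equation}\label{St}
\s(u^{(t)})=K-t\,U^{ij}\rho_{ij}\ge k_o .
\end{equation}
By Lemma \ref{modulus} all the $u^{(t)}$ lie in a single class
$\F(\omega)$. So \eqref{sep} and \eqref{sections} hold for them with
$R,r,s$ independent of $t$.

Fix $p\in\Omega$. The function $u^{(t)}-\ell-s$ is positive and
uniformly bounded on $\partial\Omega$. In $B_{2r}(p)$ it is at most
$-s/2$ and its gradient is bounded by $2R$. Lemma \ref{core} gives
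$\det D^2u^{(t)}\le C$ in this ball. By a finite covering, on every
compact set $E\subset\Omega$,
$$c(E)\le w^{(t)}\le M .$$

This holds in particular on each $S_p$, by \eqref{sections}. Hence
(III), applied to $w^{(t)}-t\rho$, bounds $w^{(t)}$ in a H\"older norm
on every compact set. Then (II) does the same for $D^2u^{(t)}$, and
Schauder theory bounds all higher derivatives. Along a sequence $t\to0$
the functions $u^{(t)}$ therefore converge smoothly on compact sets,
and uniformly on $\Ob$ by Lemma \ref{planes}, to a function
$u\in\F(\omega)$.

The limit $u$ is smooth and strictly convex in $\Omega$, and
$\s(u)=K$ by \eqref{St}. As a member of $\F(\omega)$ it equals
$\varphi$ on $\partial\Omega$ and has $w\le M\rho$, so $w\to0$ at the
boundary. Finally, if $|\nabla u(\xi)|\le R$, then \eqref{sep} for the
tangent plane at $\xi$ forces $\rho(\xi)>s(R)$. Since $R$ is arbitrary,
$|\nabla u|\to\infty$ at $\partial\Omega$. This proves Theorem
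\ref{main}. $\Box$

\end{document}
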